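# QUANTUM NOISE AND THE CLASSICAL LIMIT OF THE DOUBLED PATH INTEGRAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the Schwinger–Feynman–Vernon path integral of an anharmonic, possibly driven, particle with Ohmic damping at positive temperature, without a Markov or weak coupling approximation. Integration over the doubled coordinate leaves a signed measure on histories. We prove that its total variation distance from the law of the Langevin equation with Nyquist noise is $O(\hbar\sqrt\tau)$ for durations $\tau$ up to $\hbar^{-2}$, and that this rate is sharp. For band limited potentials we find the leading correction and show that the negative part of the measure stays exponentially small for exponentially long times. Zero-point noise is essential: for a cosine potential the measure has a density with respect to the Langevin law above a critical resistance, but not below it, and never with white noise.

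PACS 03.65.Yz; 03.65.Sq; 05.40.-a

## 1. Introduction

A classical damped particle follows one random history. A quantum damped particle is described by a sum over pairs of histories, one for each sense of time. The mean $x$ of a pair is the candidate for the classical history, while the difference $y$ has no classical counterpart. A theory of the classical limit must say how accurately, and for how long, $y$ drops out.

In ref. 1 Srivastava, Vitiello and Widom obtained the action for $x$ and $y$ from the theory of Schwinger[2] and of Feynman and Vernon[3]. They recognized in its real part the doubled Lagrangian of Bateman[4]. For a constant resistance $R$ and $\beta=1/k_BT$, the action and the noise spectrum are

$$
\mathcal A=\int dt\Big[\mu\dot x\dot y-V(x+\tfrac y2)+V(x-\tfrac y2)+\tfrac R2(x\dot y-y\dot x)\Big]+\frac{i}{2\hbar}\iint dt\,ds\,N(t-s)y(t)y(s),\tag{1a}
$$

$$
\hat N(\omega)=\hbar R\,\omega\coth(\beta\hbar\omega/2).\tag{1b}
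$$

They argued, without an estimate, that the imaginary part suppresses $y$ as $\hbar\to0$. Linearizing the potential terms in $y$ gives the quasiclassical Langevin equation of Schmid[5],

$$
\mu\ddot x+R\dot x+V'(x)=\xi,\tag{2}
$$

where $\xi$ is a real Gaussian noise with covariance $N$.

This step is exact for quadratic $V$. It has been revisited in the strong decoherence limit in ref. 6, and Kondaurov and Polyakov[7] conjecture that it is a controlled approximation for smooth potentials. A rigorous construction of the influence functional is given in ref. 8.

The obstacle to a useful error bound is chaos, which spoils direct estimates after the Ehrenfest time, of order $\log(1/\hbar)$. It has been overcome for Lindblad equations. Hernández, Ranard and Riedel[9] prove an error of order $\sqrt\hbar\,\tau$ at fixed diffusion and determine how weak the diffusion may be. Related Hilbert–Schmidt and trace norm bounds are in ref. 10. These works cover general Hamiltonians, but they concern a Markovian environment and the state at a single time.

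Here we treat the non-Markovian action (1) itself and compare entire histories. Integration over $y$ defines a signed measure $P$ on paths $x(t)$, the Keldysh quasi-probability[11]. Let $P_L$ be the law of Eq.(2). We show that $\|P-P_L\|$ is of exact order $\hbar\sqrt\tau$ up to $\tau\sim\hbar^{-2}$ (Theorem 2). We also show that a large imaginary part of the action does not suffice for this, since with white noise the norm of $P$ diverges exponentially as $\hbar\to0$ (Theorem 1). We know of no earlier bound on histories for Eq.(1).

The starting point is the familiar expansion in momentum kicks[12,13]. The new observation is that the zero-point part of Eq.(1b) is just rough enough to conceal these kicks. This connects the problem with Kahane's multiplicative chaos[14,15], which Shamov[16] interpreted as a random shift of a Gaussian field.

## 2. The Path Measure

Let $\mu,\kappa,R,\beta$ be positive, and take $V=\kappa x^2/2+U(t,x)$ with

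$$
U(t,x)=\int e^{ikx}w(t,k)\,\nu(dk),\qquad M_j=\int|k|^j\nu(dk),\qquad M_0+M_7<\infty.\tag{3}
$$

Here $\nu$ is a positive even measure. The function $w$ is measurable, $|w|\le1$, $w(t,-k)=\overline{w(t,k)}$, and $w=0$ unless $0\le t\le\tau$. Every smooth periodic function and every Schwartz function is allowed, whatever its size. We call $U$ *static* if $w(t,k)=w(k)$ on $[0,\tau]$, and *band limited* if $\nu$ is carried by an interval $[-K,K]$. Primes on $U$ denote $x$-derivatives.

Let $G$ be the retarded Greens function of $\mu\partial_t^2+R\partial_t+\kappa$. It is continuous and vanishes for $t\le0$, and $G$ and $\dot G$ decay exponentially. Put $g_0=\sup|G|$. The Gaussian process $X=G*\xi$ has continuous paths, and we call its law $P_0$. The measure $P_L$ is the law of the solution of $x=X-G*U'(\cdot,x)$.

The bath force $f$ is the Gaussian operator field with symmetrized correlation $N$ and commutator $2i\hbar R\,\delta'(t-s)$. The damped harmonic oscillator in equilibrium is $Q_0=G*f$, and

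$$[Q_0(t),Q_0(s)]=-i\hbar G(t-s)\qquad(t\ge s).$$

Let $i\hbar\dot S=U(t,Q_0(t))S$, with $S=1$ for $t\le0$. Then $Q=S^\dagger Q_0S$ solves the quantum Langevin equation $Q=Q_0-G*U'(\cdot,Q)$, as in ref. 17.

For $t_1<\dots<t_r$, inserting $\exp(i\sum\lambda_jx(t_j))$ into the doubled path integral means forming

$$
\langle O_1\cdots O_r\,O_r\cdots O_1\rangle,\qquad O_j=e^{i\lambda_jQ(t_j)/2}.\tag{4}
$$

We take Eq.(4) as the definition of that integral. For $r=1$ it is the characteristic function of the position.

To evaluate it, set

$$\mathcal J_{\lambda,q}(t)\rho=e^{i(\lambda/2+q/\hbar)Q_0(t)}\rho\,e^{i(\lambda/2-q/\hbar)Q_0(t)}.$$

In the interaction picture $O_j$ gives $\mathcal J_{\lambda_j,0}$, and the commutator with $e^{ikQ_0}$ is $\mathcal J_{k,\hbar k/2}-\mathcal J_{k,-\hbar k/2}$. When the exponentials in a time ordered product of $\mathcal J$'s are combined, each pair $t_j<t_l$ yields the phase $e^{i\lambda_lq_jG(t_l-t_j)}$. The expectation of the product is therefore

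$$
E\exp\Big(i\sum_l\lambda_lx(t_l)\Big),\qquad x=X+\sum_jq_jG(\cdot-t_j).\tag{5}
$$

Thus $q_j$ is a momentum kick. Summing the Dyson series, we find that Eq.(4) is the characteristic function of the measure

$$
P(\Phi)=\sum_{n\ge0}\frac1{n!}\int dm_1\cdots dm_n\;E\Big[e^{i\sum_jk_jx(s_j)}\Phi(x)\Big],\qquad x=X+\sum_jq_jG(\cdot-s_j),\tag{6a}
$$

$$
\int dm=-\frac i\hbar\sum_{\epsilon=\pm1}\epsilon\int ds\int\nu(dk)\,w(s,k),\qquad q=\epsilon\hbar k/2.\tag{6b}
$$

It is a real measure on $C(\mathbb R)$ of total mass one. We write $\|\cdot\|$ for the total variation norm, which is the supremum over continuous test functions with $|\Phi|\le1$. Eq.(6) gives only $\|P\|\le e^{2M_0\tau/\hbar}$, so a classical limit requires almost complete cancellation.

## 3. Noise Kernels

Let $t_\beta=\beta\hbar$. The integral $\int_0^\infty\sin^2(bu)\sinh^{-2}(\pi u)\,du=(b\coth b-1)/2\pi$ turns Eq.(1b) into

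$$
\langle\eta,N\eta\rangle=\frac{2R}\beta\int\eta^2+\frac{\pi\hbar R}{t_\beta^2}\iint_{t>s}\frac{(\eta(t)-\eta(s))^2}{\sinh^2(\pi(t-s)/t_\beta)}\,dt\,ds.\tag{7}
$$

The first term shows that $\xi$ is the sum of a white noise $\xi_w$ of strength $2R/\beta$ and an independent remainder. Conditioning on the remainder and using Girsanov's theorem, we see that $P_L$ and $P_0$ are equivalent. If two anharmonic forces differ by at most $\delta$, the same theorem and Pinsker's inequality give

$$
\|P_L-\tilde P_L\|\le\delta\sqrt{\beta\tau/2R}.\tag{8}
$$

The inverse kernel $\Lambda=N^{-1}$ is logarithmic:

$$
\Lambda(t)=\frac1{\pi\hbar R}\log\coth\frac{\pi|t|}{2t_\beta},\qquad\int_{-\infty}^\infty\Lambda^3dt=\frac\beta{4\hbar^2R^3}.\tag{9}
$$

The second formula follows from $\int_0^\infty(\log\coth u)^3du=\frac12\int_0^\infty v^3dv/\sinh v=\pi^4/16$. For $e\in L^2$ define $h(e)=\xi(\Lambda*e)$. Then

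$$
E[h(e)\xi(\eta)]=\langle e,\eta\rangle,\qquad E[h(e)h(e')]=\langle e,\Lambda e'\rangle.\tag{10}
$$

We next extract from $\xi$ a part without long memory. Cover $[0,\tau]$ by consecutive *blocks* $B$ of length $t_\beta$, and cut each block into $2^J$ equal *cells*. Let $\chi$ run over the Haar functions of $B$. These are $1_B$ and, for each dyadic interval $I\subset B$ larger than a cell, the function equal to $\pm1$ on the two halves $I_\pm$. Put $\tilde\chi=\chi/|\mathrm{supp}\,\chi|$.

For the function belonging to $I$, the Schwarz inequality gives

$$
\langle\tilde\chi,\eta\rangle^2\le\frac1{|I|^2}\int_{I_+}\!\int_{I_-}(\eta(t)-\eta(s))^2\,ds\,dt\le\int_{I_+}\!\int_{I_-}\frac{(\eta(t)-\eta(s))^2}{(t-s)^2}\,ds\,dt .
$$

The squares $I_+\times I_-$ are disjoint, and $\sinh\pi u\le u\sinh\pi$ for $0\le u\le1$. The first term of Eq.(7) takes care of $\chi=1_B$. Hence

$$\langle\eta,N\eta\rangle\ge\sigma^2\sum_B\sum_\chi\langle\tilde\chi,\eta\rangle^2,\qquad\sigma^2=\pi\hbar R/\sinh^2\pi .$$

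We may therefore write

$$
\xi=\xi_*+\sum_B\xi_B,\qquad\xi_B=\sigma\sum_\chi\zeta_\chi\tilde\chi,\tag{11}
$$

where the $\zeta_\chi$ are independent standard Gaussians and $\xi_*$ is an independent Gaussian noise.

Let $[s]$ be the left end of the cell containing $s$, and let $e_s=\sum_\chi\chi(s)\tilde\chi$. This is the indicator of that cell, normalized to unit integral. For a step function $F=\sigma\sum\zeta_\chi\tilde\chi$ on $B$ define

$$
g(s)=\sigma^{-1}\sum_\chi\chi(s)\zeta_\chi,\qquad\Gamma(s,s')=\sigma^{-2}\sum_\chi\chi(s)\chi(s').\tag{12}
$$

Counting the dyadic intervals that contain both points gives $0\le\sigma^2\Gamma\le1+\log_2(t_\beta/|s-s'|)$. Consequently

$$
\frac1{t_\beta}\int_Be^{\sigma^2\Gamma(s,s')/4}\,ds'\le3,\tag{13}
$$

uniformly in $s$ and $J$.

## 4. The Critical Resistance

In this section $\hbar$ need not be small. We ask whether the kicks in Eq.(6) can be read off from the path.

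We use the following theorem[14; 15, Theorem 1.1]. Let a Gaussian field on a bounded interval have covariance $\log(1/|s-s'|)$ plus a continuous function, and let $h_\delta$ be its convolution with a smooth, compactly supported approximate identity. If $\gamma^2<2$, then $\int\exp(\gamma h_\delta-\frac12\gamma^2Eh_\delta^2)\,ds$ converges in $L^1$ as $\delta\to0$.

By Eqs.(9) and (10) the theorem applies to the field $qh$, with $\gamma^2=q^2/\pi\hbar R$. By the Cameron–Martin formula, the exponential weight at $s$ adds to $\xi$ a smoothed kick $q\delta_s$. Letting $\delta\to0$, we find that for $q^2<2\pi\hbar R$ the law of $X+qG(\cdot-s)$, with $s$ uniform in $[0,\tau]$, is absolutely continuous with respect to $P_0$.

Convolution preserves absolute continuity, so by induction the same is true for any number of such kicks at independent times. If $U$ is band limited and $\hbar K^2<8\pi R$, each term of Eq.(6) is dominated by a mixture of these laws. Then $P$ has a density with respect to $P_0$, and hence with respect to $P_L$.

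For the converse take $U=-V_0\cos kx$ on $[0,\tau]$, with $V_0,k>0$ and $q=\hbar k/2$. After summing over $\pm k$, a kick $\epsilon q$ at time $s$ has weight $-\epsilon(V_0/\hbar)\sin kx(s)$. Suppose that

$$
\hat N(\omega)\le N_0+N_1|\omega|,\qquad q^2>2\pi N_1.\tag{14}
$$

For Eq.(1b) we may take $N_1=\hbar R$. For a bounded spectrum we may take $N_1=0$.

Choose a smooth, even, compactly supported $\varphi$ with $\varphi(0)=1$ and $\hat\varphi\ge0$. Put $\varphi_L(t)=\int_{1/L}^1\varphi(t/r)\,dr/r$. Then $\varphi_L=\log L+O(1)$ for $|t|\le1/L$, and $\varphi_L$ stays bounded away from $t=0$. Since $0\le\hat\varphi_L\le\pi/|\omega|$ and $\|\varphi_L\|_2=O(1)$,

$$
E\,\xi(\varphi_L)^2\le\pi N_1\log L+O(1).
$$

The path determines $\mu\ddot x+R\dot x+\kappa x=\xi+q\sum\epsilon_j\delta_{s_j}$. Let $H_L$ be the convolution of this distribution with $\varphi_L$, sampled on the grid $[0,\tau]\cap L^{-1}\mathbb Z$ for $L=2,4,8,\dots$.

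The Gaussian tail bound and the Borel–Cantelli lemma give two almost sure statements. The noise contributes at most $(\sqrt{2\pi N_1}+o(1))\log L$ anywhere on the grid. At the grid point nearest to a given $s_j$ it contributes $o(\log L)$, so there $H_L/\log L\to\epsilon_jq$.

Fix $b$ between $\sqrt{2\pi N_1}$ and $q$. The kick times are then exactly the accumulation points, as $L\to\infty$, of the grid points with $|H_L|>b\log L$. Their signs are also determined. Different kick configurations are thus carried by disjoint sets of paths. All terms with $n\ge1$ are singular with respect to $P_0$, and nothing cancels:

$$
\|P\|=\sum_n\frac{(V_0/\hbar)^n}{n!}\sum_\epsilon\int_{[0,\tau]^n}ds\;E\prod_j|\sin kx(s_j)|.
$$

Each $x(s_j)$ is Gaussian with variance $\Delta^2=EX(0)^2$. From $\log|\sin u|=-\log2-\sum_{l\ge1}l^{-1}\cos2lu$ we get

$$E\log|\sin kx(s_j)|\ge\log\big[(1-e^{-2k^2\Delta^2})/2\big].$$

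Jensen's inequality now gives

$$
\|P\|\ge\exp\big[(1-e^{-2k^2\Delta^2})V_0\tau/\hbar\big].\tag{15}
$$

We have proved the following.

**Theorem 1.** *If $U$ is band limited and $R>\hbar K^2/8\pi$, then $P$ has a density with respect to $P_L$. If $U=-V_0\cos kx$ on $[0,\tau]$ and $R<\hbar k^2/8\pi$, it has none, and Eq.(15) holds. For this potential both conclusions hold at every $R$ if $\hat N$ is replaced in Eq.(6) by the white spectrum $2R/\beta$.*

In terms of $\alpha=2\pi R/\hbar k^2$ the threshold is $\alpha=1/4$, at every positive temperature. It is distinct from Schmid's localization point[18] $\alpha=1$.

## 5. One Thermal Time

From now on we fix units, take $\hbar$ small and $\tau\ge1$. The constants $c,C>0$ may depend on $\mu,\kappa,R,\beta,\nu$, but not on $\hbar,\tau,J$. Until Eq.(24) we restrict $\nu$ to $|k|\le K$, where $K\le\hbar^{-3/7}$. The constants will not depend on this $K$.

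Define $P^J$ from Eq.(6) by spreading each kick over its cell, $\delta_s\to e_s$, and replacing $x(s_j)$ by $x([s_j])$. Define $P^J_L$ as the law of

$$
x^J=X+G*\!\int v(s)e_s\,ds,\qquad v(s)=-U'(s,x^J([s])).
$$

As $J\to\infty$, dominated convergence gives $P^J(\Phi)\to P(\Phi)$ for bounded continuous $\Phi$. Gronwall's inequality shows that $x^J$ converges locally uniformly to the solution of Eq.(2).

Condition on $\xi_*$, and let $F_B$ be the sum of $\xi_B$ and the kicks in $B$. By causality $P^J$ is built from successive signed kernels $\mathcal K_B$, which give the distribution of $F_B$ given $\xi_*$ and the earlier blocks. In the same way $P_L^J$ is built from probability kernels $\mathcal K^L_B$.

Fix a block and its past, and write $F=F_B$ and $x_s=x([s])$. Then $x_s$ is affine in $F$. Adding $qe_{s'}$ to $F$ changes $x_s$ by $qG_{ss'}$, where $|G_{ss'}|\le g_0$ and $G_{ss'}=0$ for $s\le s'$. We use nothing else about the past, which is why no Lyapunov exponent will appear.

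Let $E_0$ and $\|\cdot\|_p$ refer to the Gaussian law $F=\xi_B$. The weight

$$
W(q;s)=\exp\Big[\sum_jq_jg(s_j)-\tfrac12\sum_{j,l}q_jq_l\Gamma(s_j,s_l)\Big]
$$

shifts $F$ by $\sum q_je_{s_j}$. Hence, for real $q$ and then by analyticity for complex $q$,

$$
E_0\big[e^{i\sum k_jx_{s_j}}W\big]=E_0\big[e^{i\sum k_jx_{s_j}}\big]\exp\Big(i\sum_{j,l}k_jq_lG_{s_js_l}\Big).\tag{16}
$$

For fixed $k_1,\dots,k_n$ consider the entire function

$$
A(q)=t_\beta^{-n}\int_{B^n}ds\,\prod_jw(s_j,k_j)e^{ik_jx_{s_j}}\,W(q;s).
$$

Let $p$ be even, and put $\ell=pn$ and

$$
\rho^{-1}=2\sqrt\ell/\sigma+\ell Kg_0.\tag{17}
$$

Suppose that all $|q_j|\le\rho$, and write $E_0|A|^p$ as an average over $\ell$ times. The product of the $p$ weights equals the weight of the merged list times $\exp\sum q_jq_l\Gamma(s_j,s_l)$, where the sum runs over pairs from different factors. By Eq.(16) the integrand is at most

$$
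\exp(\ell^2K\rho g_0)\,\exp\Big[\frac{\sigma^2}{4\ell}\sum_{j<l}\Gamma(s_j,s_l)\Big].
$$

The first factor is at most $e^\ell$. Averaging the second over one time after another, with Hölder's inequality and Eq.(13), gives at most $3^\ell$. Thus $\|A(q)\|_p\le9^n$, and Cauchy's estimate yields

$$
\|\partial_1\cdots\partial_nA(q)\|_p\le(18/\rho)^n\qquad\text{for }|q_j|\le\rho/2.\tag{18}
$$

Now let $T_0=1$ and

$$
T_n(\theta)=\frac{(-it_\beta)^n}{n!}\int\prod_jk_j\nu(dk_j)\int_{[-1,1]^n}\frac{du}{2^n}\,(\partial_1\cdots\partial_nA)\big|_{q_j=\theta u_j\hbar k_j/2}.\tag{19}
$$

Write the sum over each sign in Eq.(6b) as the integral of a derivative. This shows that $\mathcal K_B$ has the density $D=\sum_nT_n(1)$ with respect to the Gaussian law. We record two further properties:

$$
\|T_n(1)\|_1\le\frac{(2\beta M_0)^n}{n!},\qquad E_0T_n(\theta)=0\quad(n\ge1).\tag{20}
$$

The first follows from $E_0W=1$. The second holds because Eq.(16) does not depend on the $q_l$ that belongs to the latest time.

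For the Langevin kernel, the map $F\mapsto\xi_B=F-\int_Bv(s)e_s\,ds$ is triangular in the cell basis, with unit diagonal. The density of $\mathcal K_B^L$ is therefore

$$
D_L=\exp\Big[\int_Bvg-\tfrac12\iint_{B^2}v\Gamma v\Big]=\sum_nT_n(0).\tag{21}
$$

Moreover $D_L^{-6}$ is the probability density for the drift $-6v$, multiplied by $\exp(21\iint v\Gamma v)$. Since $\iint v\Gamma v\le M_1^2t_\beta^2/\sigma^2=O(\hbar)$, we have $E_0D_L^{-6}\le C$.

The function $T_n(\theta)$ is even. Let $\dot T_n$ be its coefficient of $\theta^2$. The average of $u_ju_l$ is $\delta_{jl}/3$, so $\dot T_n$ arises from $T_n(0)$ by replacing each factor $v(s_j)\partial_j$ in turn by $(\hbar^2/24)U'''(s_j,x_{s_j})\partial_j^3$. Summing over $n$ gives

$$
\sum_n\dot T_n=Y_BD_L,\qquad Y_B=\frac{\hbar^2}{24}\int_BU'''(s,x_s):\!g_\xi(s)^3\!:ds.\tag{22}
$$

Here $g_\xi(s)=g(s)-\int\Gamma(s,s')v(s')\,ds'$ is $g$ evaluated on $\xi_B$. The colons denote the Wick cube, $:\!g^3\!:\,=g^3-3(Eg^2)g$ for a centered Gaussian $g$.

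Take $p=8$ and let $k_*=\max|k_j|$. Eq.(18) bounds the integrand of Eq.(19) on the disc $|\theta|\le\Theta=\rho/\hbar k_*$. From Eq.(17),

$$t_\beta/\rho\le Cn\sqrt\hbar,\qquad\Theta^{-1}\le Cn\sqrt\hbar\,k_* .$$

Also $\Theta\ge2$ for $n\le n_0=\lfloor c\hbar^{-1/7}\rfloor$, because $\hbar K^2\le\hbar^{1/7}$. Apply Cauchy's estimate in $\theta$ and then integrate over the $k_j$. Using $n^n\le e^nn!$ and $M_5<\infty$, we obtain

$$
\|T_n(0)\|_8\le(C\sqrt\hbar)^n,\qquad\|\dot T_n\|_8\le\hbar(C\sqrt\hbar)^n\qquad(n\ge1),\tag{23a}
$$

$$
\|T_n(1)-T_n(0)-\dot T_n\|_8\le\hbar^2(C\sqrt\hbar)^n\qquad(1\le n\le n_0).\tag{23b}
$$

Let $Z_BD_L$ be the sum of the differences in Eq.(23b). By Eqs.(20) and (23a), the differences with $n>n_0$ have total $L^1$ norm at most $C\hbar^3$. For any $H$, the Schwarz inequality and $E_0D_L^{-6}\le C$ bound the norm of $H/D_L$ in $L^4(\mathcal K_B^L)$ by $C\|H\|_8$. Hence

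$$
\mathcal K_B=(1+Y_B+Z_B)\,\mathcal K_B^L+r_B,\tag{24a}
$$

$$
\|Y_B\|_{L^4(\mathcal K^L_B)}\le C\hbar^{3/2},\qquad\|Z_B\|_{L^4(\mathcal K^L_B)}\le C\hbar^{5/2},\qquad\|r_B\|\le C\hbar^3.\tag{24b}
$$

By Eq.(20), both $Y_B$ and $Z_B$ have mean zero under $\mathcal K_B^L$. All these statements are uniform in the past.

For a general potential (3), choose $K=\hbar^{-3/7}$ and let $U_<$ be the part of $U$ with $|k|\le K$. The omitted part of $\nu$ has mass at most $M_7\hbar^3$, so by Eq.(6) it changes $\mathcal K_B$ by at most $C\hbar^3$. Thus Eqs.(24) hold for the full quantum kernel, with $\mathcal K_B^L,Y_B,Z_B$ formed from $U_<$. Until Eq.(30), all Langevin quantities refer to $U_<$. For a band limited potential, $U_<=U$ once $\hbar$ is small.

## 6. Long Times

There are $n_\tau\le2\tau/t_\beta$ blocks. Suppose that $\tau\le\hbar^{-2}$, so that $n_\tau\hbar^3\le C\hbar^2\tau\le C$. Put $a_B=Y_B+Z_B$.

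Since $a_B$ has mean zero, the kernel $(1+a_B)\mathcal K_B^L$ has norm at most $(1+C\hbar^3)^{1/2}$. By Eq.(24), $\|\mathcal K_B\|\le1+C\hbar^3$ as well. Replacing the $\mathcal K_B$ by these kernels one at a time therefore costs at most

$$Cn_\tau\hbar^3(1+C\hbar^3)^{n_\tau}\le C\hbar^2\tau .$$

The measure so obtained has the density $\Pi=\prod_B(1+a_B)$ with respect to the Langevin law of $(\xi_*,F_B)$. Under that law the $a_B$ are martingale differences, with conditional variances at most $C\hbar^3$. The product $\Pi_{<B}$ over the blocks before $B$ thus satisfies $E(\Pi_{<B}-1)^2\le C\hbar^2\tau$. In the identity

$$
\Pi-1-\sum_BY_B=\sum_B\big[(\Pi_{<B}-1)a_B+Z_B\big]
$$

the terms on the right are orthogonal. Their sum has mean square at most $Cn_\tau(\hbar^5\tau+\hbar^5)\le C(\hbar^2\tau)^2$.

The Langevin path $x^J$ depends only on the total noise $\xi$. On passing to paths we may therefore replace $\sum Y_B$ by $Y^J=E[\sum Y_B\,|\,\xi]$. For continuous $|\Phi|\le1$ we get

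$$
\big|P^J(\Phi)-E[(1+Y^J)\Phi(x^J)]\big|\le C\hbar^2\tau,\qquad\|Y^J\|_4\le C\hbar\sqrt\tau.\tag{25}
$$

The second bound follows from Burkholder's inequality, in the form $\|\sum Y_B\|_4^2\le C\sum\|Y_B\|_4^2$.

The conditional expectation can be computed exactly. Eqs.(11) and (12) give $E[g_\xi(s)\xi(\eta)]=\langle e_s,\eta\rangle$. Comparison with Eq.(10) shows that $E[g_\xi(s)|\xi]=h(e_s)$. Gaussian conditioning takes a Wick cube to the Wick cube of the conditional mean, so

$$
Y^J=\frac{\hbar^2}{24}\int_0^\tau U'''(s,x^J([s])):\!h(e_s)^3\!:ds.\tag{26}
$$

The auxiliary blocks no longer appear.

Positivity survives much longer than $\hbar^{-2}$. Let $U$ be band limited with $K$ fixed, and let $\tau\ge1$ be arbitrary. If $pn\le c/\hbar$ with $c$ small, then $\Theta\ge1$, and Eqs.(17)–(19) give

$$\|T_n(1)\|_p\le(C\sqrt{\hbar pn})^n,$$

with $C$ independent of $p$ and $n$. Decrease $c$ until $C\sqrt c\le1/2e$. For $1\le n\le c/2\hbar$, let $p$ be the largest even integer not exceeding $c/\hbar n$. Then

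$$
E_0\big[|T_n(1)|\,;\,|T_n(1)|>2^{-n}\big]\le2^{-n}E_0|2^nT_n(1)|^p\le2^{-n}e^{-np}\le2^{-n}e^{-c/2\hbar}.
$$

Terms with $|T_n(1)|\le2^{-n}$ cannot together outweigh $T_0=1$, and Eq.(20) controls the terms with $n>c/2\hbar$. The negative part of $D$ therefore has mean at most $2e^{-c/2\hbar}$. Since $E_0D=1$, it follows that $\|\mathcal K_B\|\le1+4e^{-c/2\hbar}$. Multiplying over the blocks and letting $J\to\infty$, we obtain, with a smaller $c$,

$$
\|P\|\le\exp(\tau e^{-c/\hbar}).\tag{27}
$$

## 7. The Final Estimate

It remains to remove the cells from Eq.(25) and to find the size of the correction. Consider $E[Y^JY^{J'}]$. Its integrand involves two normalized cells $e$ and $e'$, and we may assume that $e$ starts no earlier than $e'$.

Both factors $U'''$ depend only on the noise before $e$. By Eq.(10), $h(e)$ is independent of that noise. Write $h(e')$ as a multiple of $h(e)$ plus an uncorrelated variable, and integrate over $h(e)$ first. Only the cubic term contributes, and the product of the Wick cubes is replaced by $6\langle e,\Lambda e'\rangle^3$.

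As $J,J'\to\infty$, the cell averages of $\Lambda(s-s')$ converge to it in $L^3([0,\tau]^2)$. So $E[Y^JY^{J'}]$ has a limit, and $Y^J$ converges in $L^2$ to a variable

$$
Y=\frac{\hbar^2}{24}\int_0^\tau U'''(s,x(s)):\!h(s)^3\!:ds,\tag{28a}
$$

$$
EY^2=\frac{\hbar^4}{96}\int_0^\tau\!\!\int_0^\tau E\big[U'''(s,x(s))\,U'''(s',x(s'))\big]\Lambda(s-s')^3\,ds\,ds'.\tag{28b}
$$

The limit defines the integral in Eq.(28a). The path determines $\xi$ through Eq.(2), so $Y$ is a function of the path. Eq.(25) becomes

$$
\|P-(1+Y)P_L\|\le C\hbar^2\tau,\qquad\|Y\|_4\le C\hbar\sqrt\tau.\tag{29}
$$

Now let $U$ be static. We have $E|x(s)-x(s')|\le C|s-s'|^{1/2}$, because $\int|\hat G|^2\hat N|\omega|\,d\omega\le C$ and $G*U'$ is bounded and Lipschitz. The function $U'''$ is Lipschitz, and $\Lambda^3$ is concentrated on times of order $t_\beta$. Eqs.(9) and (28b) then give

$$
EY^2=\frac{\hbar^2}{384\,k_BT\,R^3}\Big[\int_0^\tau E\,U'''(x(s))^2\,ds+O(\tau\sqrt\hbar)\Big].\tag{30}
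$$

Suppose also that $U$ is not constant. Since $U$ is bounded, $U'''$ does not vanish identically. As $U_<'''\to U'''$ uniformly, there is a fixed interval $I$ on which $|U_<'''|\ge c$ for all small $\hbar$. To see that the path visits $I$, write

$$
x(s)=\Xi+\int_{s-1}^sG(s-t)\big[\xi_w(t)-U_<'(t,x(t))\big]dt .
$$

Here $\Xi$ is independent of the white noise on $[s-1,s]$, and $E\Xi^2\le C$. Girsanov's theorem removes the bounded drift from this integral, with a density $\varrho$ satisfying $E\varrho^2\le C$. Under the new measure, $x(s)$ is $\Xi$ plus an independent Gaussian of fixed positive variance. Hence $E[\varrho\,;x(s)\in I]\ge c$.

The Schwarz inequality now gives $P_L(x(s)\in I)\ge c$, uniformly in $s$ and $\hbar$. So Eq.(30) is at least $c\hbar^2\tau$, and by Hölder's inequality

$$
E|Y|\ge\|Y\|_2^3/\|Y\|_4^2\ge c\hbar\sqrt\tau.\tag{31}
$$

Finally, restoring $U$ in place of $U_<$ changes $P_L$ by at most $C\hbar^{18/7}\sqrt\tau\le C\hbar^2\tau$, by Eq.(8). Eq.(29) therefore shows that $\|P-P_L\|$ differs from $E|Y|$ by at most $C\hbar^2\tau$. Together with Eqs.(27) and (31), this proves our main result.

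**Theorem 2.** *Fix $\mu,\kappa,R,T>0$ and a measure $\nu$ as in Eq.(3). There are constants $c,C>0$ such that the following statements hold for all sufficiently small $\hbar$.*

*(a) For every potential (3),*

$$
\|P-P_L\|\le C\hbar\sqrt\tau\qquad(1\le\tau\le\hbar^{-2}).\tag{32a}
$$

*(b) For every static, nonconstant $U$, with $c$ and the bound on $\hbar$ allowed to depend on $U$,*

$$
\|P-P_L\|\ge c\hbar\sqrt\tau\qquad(1\le\tau\le c\hbar^{-2}).\tag{32b}
$$

*(c) If $U$ is band limited and $1\le\tau\le\hbar^{-2}$, then $\|P-(1+Y)P_L\|\le C\hbar^2\tau$, with $Y$ given by Eqs.(28). In the static case $EY^2$ is given by Eq.(30).*

*(d) If $U$ is band limited, then $\|P\|\le\exp(\tau e^{-c/\hbar})$ for every $\tau\ge1$.*

Eq.(32a) controls every bounded functional of the history at once, and in particular the position distribution at each time. It holds whether or not the driven motion is chaotic. Eq.(32b) shows that $\hbar^{-2}$ is the true time scale for histories, although the error at a single time may be smaller. By (d), the quantum history of a band limited potential remains exponentially close to a genuine probability law for exponentially long times.

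The correction $Y$ is the cubic term $-(i/24\hbar)\int U'''y^3dt$ of $i\mathcal A/\hbar$, evaluated at $y=-i\hbar h$ and Wick ordered. Its variance is finite because the zero-point noise makes $\Lambda$ logarithmic. With white noise $\Lambda$ is a delta function, and Eq.(15) shows that the classical limit for histories then fails. The suppression of $y$ proposed in ref. 1 thus holds for whole histories, and it depends on the quantum part of the noise.

We have assumed one degree of freedom, a strictly Ohmic bath at positive temperature, and an initial state of harmonic equilibrium. Zero temperature, baths with a frequency cutoff, and the borderline $R=\hbar k^2/8\pi$ are not settled here.
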